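\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ED}{\mathrm{ED}}

\title{Indexing by Points and Lines: A Short Proof that Codes for Insertions and Deletions Approach the Singleton Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler and Shahrasbi constructed explicit codes of rate $1-\delta-\eps$, over an alphabet depending only on $\eps$, that correct a $\delta$ fraction of insertions and deletions with linear time encoding and quadratic time decoding. Known proofs obtain a suitable index string by the probabilistic method, derandomize it, and decode it by repeatedly computing common subsequences.

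We replace these three steps by \textbf{one formula and one counting argument}. The index symbol of a position is computed from the digits of that position, with one multiplication and one addition per digit. The decoder recovers the digits one at a time, and it succeeds because two lines meet in at most one point. As in the original proof, the outer code is the Guruswami--Indyk code for erasures and substitutions. Nothing else is assumed.

The index string needs no preprocessing, and a little bookkeeping makes the decoder run in linear time.
\end{abstract}

\section{Introduction}

Codes for insertions and deletions, or \emph{insdel codes}, go back to Levenshtein~\cite{Lev}. The first efficient ones with constant rate, relative distance and alphabet size are due to Schulman and Zuckerman~\cite{SZ}, and the regimes of very high and very low noise were treated in~\cite{GW,GL}. By the Singleton bound, correcting a $\delta$ fraction of errors limits the asymptotic rate to $1-\delta$. Haeupler and Shahrasbi showed that efficient codes come arbitrarily close to this limit for every $\delta$. The purpose of this paper is to give a simpler proof of their theorem.

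\begin{theorem}[{\cite[Theorem 1.1]{HS17}}]\label{thm:main}
Let $\eps>0$ and $\delta\in(0,1)$. There are an alphabet $\Sigma$, depending only on $\eps$, and an explicit family of maps $E:\Sigma^k\to\Sigma^n$ and $D:\Sigma^*\to\Sigma^k$ with $k/n>1-\delta-\eps$, such that $D(x)=m$ whenever $\ED(E(m),x)\le\delta n$. The map $E$ is computable in time $O(n)$ and the map $D$ in time $O(n^2)$.
\end{theorem}

We keep the framework of~\cite{HS17}. A fixed \emph{index string} is attached, symbol by symbol, to the codewords of an ordinary error correcting code, and the receiver uses it to put almost all surviving symbols back in place. The whole difficulty is to construct and decode such a string over a constant alphabet. Our construction is the following.

\begin{center}
\begin{minipage}{0.88\textwidth}
\bfseries Start with a fixed line in the plane. Let the leading digit of the position select a point on it, read the bits of that point as a new line, and continue with the next digit. The last point is the index symbol.
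\end{minipage}
\end{center}

\subsection{High-level Overview and Intuition}

Suppose that we want each symbol in a block of $M$ symbols to learn the name of its block, but the name is too long to fit in a symbol. We read the name as a line and give the $u$th symbol only the point of that line with first coordinate $u$.

The receiver cuts its input into windows of length $M$. In each window, any line through at least $\sqrt M$ unclaimed symbols claims them. At most $\sqrt M$ lines can do so. Now consider the symbols that reached this window from one block. A wrong line claims at most one of them, and the right line leaves fewer than $\sqrt M$ of them unclaimed. So all but $2\sqrt M$ of them learn the right name, whatever was inserted around them.

We apply this to blocks of symbols, then to blocks of blocks, and so on, with $M=4^t,4^{t+1},\dots$. There are more lines than points, so the names can grow from level to level while the transmitted symbols keep a constant size. The relative losses $O(1/\sqrt M)$ form a geometric series, whose sum is small when the constant $t$ is large.

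\subsection{Comparison with the Simplest Earlier Proof}

The simplest earlier proof we know is in the survey~\cite[Section 2.1]{Survey}. It shows by a union bound that a random string has no long matching with itself, and it decodes such a string by repeated longest common subsequence computations. That argument is short, but its string is random. The explicit codes of Theorem~\ref{thm:main} require a deterministic construction in addition. In~\cite[Sections 6.1 and 6.2]{HS17} this is done by localizing self-matchings to short intervals, redoing the probabilistic analysis under limited independence, and searching a small sample space. The alternatives in~\cite{HS18,CHLSW} start from the Lov\'asz local lemma.

Our proof uses no probability, no derandomization, no self-matching property and no dynamic programming. The analysis of our decoder is about as long as that of the survey's decoder alone, and the only property of the string that it needs has a three-sentence proof (Lemma~\ref{lem:lines}). The reduction to ordinary codes is the same in all these proofs. Our index symbols have more bits than those of a random string by a constant factor, which does not affect the theorem.

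\subsection{Organization of this Paper}

Section~\ref{sec:def} fixes notation and states the one result that we import. Section~\ref{sec:indexing} states our solution to the indexing problem, and Section~\ref{sec:codes} derives Theorem~\ref{thm:main} from it. Section~\ref{sec:strings} constructs and decodes the index string, which completes the proof. Section~\ref{sec:more} gives two by-products that the proof does not use.

\subsection{Related Work}

The indexing problem and the reduction in Section~\ref{sec:codes} are due to Haeupler and Shahrasbi~\cite{HS17}; we reprove what we need. Two counting ideas in our analysis also have counterparts there. One is that an order-preserving matching meets few pairs of blocks~\cite[Section 6.2]{HS17}. The other is to balance the symbols that a greedy decoder leaves over against those that it assigns wrongly~\cite[Section 6.3]{HS17}.

The closest constructions are those of Haeupler and Shahrasbi~\cite{HS18}, of Cheng, Haeupler, Li, Shahrasbi and Wu~\cite{CHLSW}, and of Haeupler, Rubinstein and Shahrasbi~\cite{HRS}. They build long index strings by writing the codewords of a short code one after another. The first two obtain linear time constructions. The third cuts the received string into windows and list decodes each one, in order to speed up the common subsequence computations, and so decodes in time $n\,\mathrm{polylog}\,n$. All three rely on a synchronization string or an insdel code obtained by other means. Here the recursion runs all the way down to single symbols, so no such ingredient is needed. A different question, that of the smallest alphabet admitting synchronization strings, was recently settled in~\cite{XFQT} using the local lemma.

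The ingredients of our recursion are classical. It is a repeated concatenation~\cite{Forney} of Reed--Solomon-type codes of dimension two. Sending each value together with its evaluation point is familiar from the insdel codes of~\cite{GW,GL}. Shortening a name repeatedly, by replacing a polynomial with a point on its graph, is the idea behind the explicit form of Linial's color reduction~\cite{Linial}. Hierarchies of words that stay far apart in edit distance, with a summable loss per level, appear in Feldman's work in ergodic theory~\cite{Feldman}.

\section{Definitions and Preliminaries}\label{sec:def}

\subsection{Strings and Edit Distance}

The positions of a string of length $n$ are $0,\dots,n-1$. The \emph{edit distance} $\ED(x,y)$ is the least number of insertions and deletions that turn $x$ into $y$. Once a sequence of such operations is fixed, each symbol of $y$ is either inserted or is a \emph{survivor}, whose \emph{origin} is a position of $x$. The origins of the survivors increase strictly from left to right.

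Logarithms are binary. Running times refer to a RAM with words of $O(\log n)$ bits, and all parameters other than $n$ are treated as constants.

\subsection{Error Correcting Codes}

When a word is compared with a codeword position by position, an erased symbol counts as one \emph{half-error} and a wrong symbol counts as two. We use the same outer codes as~\cite{HS17}.

\begin{theorem}[Guruswami and Indyk {\cite[Theorem 3]{GI}}]\label{thm:GI}
For every $r\in(0,1)$ and every sufficiently small $\gamma>0$ there are an integer $b$ and an explicit family of codes of rate $r$ over $\{0,1\}^b$ with the following property. The code of length $n$ can be encoded in time $O(n)$, and decoded in time $O(n)$ from up to $(1-r-\gamma)n$ half-errors.
\end{theorem}

In Theorem~\ref{thm:main}, $n$ ranges over all sufficiently large lengths of such a family. Our own construction works for every $n$.

\section{The Indexing Problem}\label{sec:indexing}

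In the indexing problem a fixed string $S$ is sent through a channel that inserts and deletes symbols. The receiver has to find the origins of the survivors.

\begin{definition}[Indexing Algorithm and Misdecodings]
An \emph{indexing algorithm} for $S$ reads the received string and assigns to each of its symbols either a position of $S$ or $\bot$. A \emph{misdecoding} is a survivor that is not assigned its origin.
\end{definition}

Nothing is required of the positions assigned to inserted symbols. We prove the following in Section~\ref{sec:strings}.

\begin{theorem}\label{thm:index}
For all integers $t,n\ge1$ there are a string $S$ of length $n$ over $\{0,1\}^{8t+8}$ and an indexing algorithm with the following guarantee. For any insertions and deletions that turn $S$ into a string of length at most $2n$, there are at most $16n/2^t$ misdecodings. For fixed $t$, the string is computable in time $O(n)$ and the algorithm runs in time $n^{1+o(1)}$.
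\end{theorem}

\section{Insdel Codes via Indexing}\label{sec:codes}

To transmit a codeword $c$ of an ordinary code, send the pairs $(c[i],S[i])$ for $0\le i<n$. The receiver runs the indexing algorithm on the second components and forms a word $c'$ of length $n$. If exactly one received pair is assigned position $i$, then $c'[i]$ is the first component of that pair. Otherwise $c'[i]$ is erased.

\begin{lemma}\label{lem:half}
After at most $\delta n$ insertions and deletions, and with $\mu$ misdecodings, $c'$ differs from $c$ by at most $\delta n+2\mu$ half-errors.
\end{lemma}

\begin{proof}
Charge position $i$ once if the pair sent at $i$ is deleted or misdecoded, and once for every other pair that is assigned to $i$. A position with no charge is correct, and a position holding a wrong symbol has a charge of each kind. So the number of half-errors is at most the number of charges. Each insertion or deletion causes at most one charge, and each misdecoding at most two.
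\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\delta+\eps\le1$, since otherwise $k=0$ suffices. Put $\gamma=1/\lceil5/\eps\rceil$, let $t$ be least with $32/2^t\le\gamma$, and put $s=8t+8$. For each of the finitely many multiples $r\in(0,1)$ of $\gamma$, fix a family from Theorem~\ref{thm:GI} that has rate $r$ and corrects $(1-r-\gamma)n$ half-errors. Let $b$ be the largest number of bits per symbol among these families. Then $w=(b+s)/\gamma$ and $\Sigma=\{0,1\}^w$ depend only on $\eps$.

Take the family with $1-\delta-3\gamma<r\le1-\delta-2\gamma$. Place as many of its codewords side by side as fit in $w-s$ bits per position, padding with zeros. The resulting code, decoded one component at a time, corrects $(\delta+\gamma)n$ half-errors. It fills at least $w-s-b=(1-\gamma)w$ bits per position, so it can carry $k=\lfloor r(1-\gamma)n\rfloor$ symbols of $\Sigma$. For $n\ge1/\gamma$ we have
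\[
k/n>r-2\gamma>1-\delta-5\gamma\ge1-\delta-\eps .
\]

The map $E$ encodes with this code and writes the string $S$ of Theorem~\ref{thm:index} in the remaining $s$ bits of each position. The map $D$ forms $c'$ and decodes it, returning a fixed message if this fails or if $|x|>2n$. If $\ED(E(m),x)\le\delta n$, then $|x|\le2n$, and by Lemma~\ref{lem:half} the word $c'$ has at most $\delta n+32n/2^t\le(\delta+\gamma)n$ half-errors. Hence $D(x)=m$. Encoding takes time $O(n)$, and decoding takes time $n^{1+o(1)}$, which is $O(n^2)$.
\end{proof}

\section{Point-Line Strings}\label{sec:strings}

This section proves Theorem~\ref{thm:index}. Fix $t$ and $n$.

\subsection{Construction}

\paragraph{Digits and Blocks.}
Put $B_t=1$ and $B_{\ell+1}=4^\ell B_\ell$ for $\ell\ge t$, and let $T$ be largest with $B_T\le n$. Every position $i$ has a unique expansion
\[
i=\sum_{\ell=t}^{T}d_\ell(i)\,B_\ell,\qquad 0\le d_\ell(i)<4^\ell .
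\]
An \emph{$\ell$-block} is the set of all positions with a given value of $\lfloor i/B_\ell\rfloor$, that is, with given digits $d_\ell,\dots,d_T$. It has at most $B_\ell$ elements.

\paragraph{Points and Lines.}
An \emph{$\ell$-name} is a string of $8\ell+8$ bits. We read names as pairs of nonnegative integers in two ways.
\begin{itemize}
\item An $\ell$-name is a \emph{point} $(u,v)$, where $u$ is its first $2\ell$ bits and $v$ is its other $6\ell+8$ bits.
\item An $(\ell+1)$-name is also a \emph{line} $v=au+b$, where $a$ and $b$ are its two halves, of $4\ell+8$ bits each.
\end{itemize}
The arithmetic is that of the ordinary integers. If $0\le u<4^\ell$, then $au+b<2^{4\ell+8}(u+1)\le2^{6\ell+8}$, so the point $(u,au+b)$ is an $\ell$-name.

\begin{definition}[Point-Line String]\label{def:string}
For each position $i$, let $h_{T+1}(i)$ be the all-zero $(T+1)$-name. For $\ell=T,\dots,t$ define the $\ell$-name
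\[
h_\ell(i)=\text{the point on the line $h_{\ell+1}(i)$ whose first coordinate is $d_\ell(i)$}.
\]
The \emph{point-line string} is given by $S[i]=h_t(i)$.
\end{definition}

The name $h_\ell(i)$ depends only on the digits $d_\ell(i),\dots,d_T(i)$, so we call it the name of the $\ell$-block of $i$.

\begin{lemma}\label{lem:lines}
Let $I$ be an $(\ell+1)$-block with name $g$, and let $g'\ne g$ be another $(\ell+1)$-name. Then the point $h_\ell(i)$ lies on the line $g'$ for at most $B_\ell$ positions $i\in I$.
\end{lemma}

\begin{proof}
For such a position, $h_\ell(i)$ lies on both $g$ and $g'$. Two different lines share at most one point. That point determines $d_\ell(i)$, and hence the $\ell$-block of $i$ within $I$.
\end{proof}

\subsection{Decoding}

A survivor with origin $i$ carries $h_t(i)$. Algorithm~\ref{alg:index} tries to guess $h_{t+1}(i),\dots,h_T(i)$ in turn, and then reads off the digits of $i$. A symbol that fails to get a guess stays in its place, and counts towards the length of later windows.

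\begin{algorithm}[ht]
\caption{Indexing algorithm for the point-line string}\label{alg:index}
\begin{algorithmic}[1]
\STATE The $t$-guess of each received symbol is the symbol itself.
\FOR{$\ell=t,\dots,T-1$}
\STATE Cut the received string into \emph{windows} of length $B_{\ell+1}$, the last possibly shorter.
\FOR{each window, and each $(\ell+1)$-name $g$ in lexicographic order}
\STATE Let $U$ be the set of symbols in the window that have an $\ell$-guess lying on the line $g$ and have no $(\ell+1)$-guess yet.
\STATE If $|U|\ge2^\ell B_\ell$, then \emph{accept} $g$: give every symbol of $U$ the $(\ell+1)$-guess $g$.
\ENDFOR
\ENDFOR
\STATE Assign each symbol the position $\sum_{\ell=t}^Tu_\ell B_\ell$, where $u_\ell$ is the first coordinate of its $\ell$-guess. Assign $\bot$ if a guess is missing or the sum is at least $n$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
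Call a survivor with origin $i$ \emph{$\ell$-correct} if its guesses at levels $t,\dots,\ell$ are $h_t(i),\dots,h_\ell(i)$. Every survivor is $t$-correct, and every $T$-correct survivor is assigned its origin. We fix $t\le\ell<T$ and count the survivors that are $\ell$-correct but not $(\ell+1)$-correct.

Divide the $\ell$-correct survivors into \emph{pieces}, according to their window in round $\ell$ and the $(\ell+1)$-block of their origin. Survivors keep their order, so each piece after the first moves on to a later window or a later block. As $B_{\ell+1}\le n$, the number of pieces is at most
\[
\lceil2n/B_{\ell+1}\rceil+\lceil n/B_{\ell+1}\rceil-1\le4n/B_{\ell+1}.
\]
Consider one piece, and let $g$ be the name of its block. Its symbols can fail in two ways.
\begin{itemize}
\item \emph{Fewer than $2^\ell B_\ell$ of them get no $(\ell+1)$-guess.} All such symbols belonged to $U$ when $g$ was tried. Had there been $2^\ell B_\ell$ of them, they would have received the guess $g$.
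\item \emph{At most $2^\ell B_\ell$ of them get a wrong $(\ell+1)$-guess.} The accepted sets $U$ are disjoint, so at most $B_{\ell+1}/(2^\ell B_\ell)=2^\ell$ lines are accepted in the window. By Lemma~\ref{lem:lines}, each one other than $g$ takes at most $B_\ell$ symbols of the piece.
\end{itemize}
Round $\ell$ therefore loses at most $(4n/B_{\ell+1})\cdot2\cdot2^\ell B_\ell=8n/2^\ell$ survivors. Summing over $\ell\ge t$ gives at most $16n/2^t$ misdecodings.

It remains to bound the running times. We compute $S$ from the top level down, finding one name per block. At level $\ell\le T$ there are at most $2n/B_\ell\le2n/4^{\ell-t}$ blocks, and each name takes time $O(\ell^2)$, so the total is $O(n)$. For the decoder, note that
\begin{equation}\label{eq:growth}
\log B_\ell=(\ell-t)(\ell+t-1)\ge(\ell-t)^2 ,
\end{equation}
and hence $T\le t+\sqrt{\log n}$. Each of the $T-t$ rounds tests at most $2n$ symbols against at most $2^{8T+8}=n^{o(1)}$ lines, so the total time is $n^{1+o(1)}$.
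\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Faster Decoding and the Synchronization Property}\label{sec:more}

\subsection{Decoding in Linear Time}

Algorithm~\ref{alg:index} repeats the same work for symbols that received a guess together. Avoiding this improves on the time $n\,\mathrm{polylog}\,n$ of~\cite{HRS}, which is the best earlier bound we know.

\begin{theorem}
For fixed $t$, Algorithm~\ref{alg:index} can be implemented in time $O(n)$. Hence the map $D$ of Theorem~\ref{thm:main} is computable in time $O(n)$.
\end{theorem}

\begin{proof}
Call each received symbol a \emph{$t$-bundle}, and each set $U$ accepted in round $\ell$ an \emph{$(\ell+1)$-bundle}. The symbols of an $\ell$-bundle have the same $\ell$-guess. They also lie in the same window of round $\ell$, because $B_\ell$ divides $B_{\ell+1}$. So every set $U$ of round $\ell$ is a union of $\ell$-bundles. We can therefore run the round on the list of $\ell$-bundles, kept in window order. For each bundle we store its guess, its size, its window, and a pointer to the $(\ell+1)$-bundle that absorbs it, if any.

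Round $\ell$ now costs $2^{O(\ell)}$ per $\ell$-bundle, so round $t$ costs $O(n)$. For $\ell>t$ the $\ell$-bundles are disjoint and have at least $B_{\ell-1}$ symbols each. By~\eqref{eq:growth}, the later rounds together cost at most
\[
\sum_{\ell>t}2n\cdot2^{O(\ell)-(\ell-1-t)^2}=O(n).
\]
Finally, the sums $\sum_\ell u_\ell B_\ell$ are accumulated from the top level down, using the pointers. This takes constant time for each of the $O(n)$ bundles.
\end{proof}

\subsection{Point-Line Strings are Synchronization Strings}

Following~\cite{HS17}, a string is an \emph{$\eps$-synchronization string} if any two adjacent nonempty substrings, of total length $m$, have edit distance greater than $(1-\eps)m$. Our proof did not need this notion, but Definition~\ref{def:string} gives a formula for such strings over an alphabet of size $O(\eps^{-4})$. Iterating a single uniform substitution cannot produce arbitrarily long ones~\cite{CHLSW}; our substitution changes from level to level.

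\begin{theorem}
For $t\ge3$, the point-line string is a $4^{2-t}$-synchronization string.
\end{theorem}

\begin{proof}
Take a common subsequence of two adjacent substrings of total length $m$, and let $i<j$ be two positions that it matches. Then $h_t(i)=h_t(j)$, while some digit of $i$ differs from that of $j$. Let the \emph{type} of the pair be the least $\ell\ge t$ with $h_{\ell+1}(i)\ne h_{\ell+1}(j)$. The digits $d_t,\dots,d_\ell$ of $i$ and $j$ agree, so $B_{\ell+1}\le j-i<m$.

Fix a type $\ell$ that occurs. Since the matching preserves order, the pairs of this type fall into at most $m/B_{\ell+1}+3\le4m/B_{\ell+1}$ pairs of $(\ell+1)$-blocks. Each pair of blocks contains at most $B_\ell$ of them by Lemma~\ref{lem:lines}, because $h_\ell(i)=h_\ell(j)$ lies on the line $h_{\ell+1}(j)$. The subsequence thus has length at most $\sum_{\ell\ge t}4m/4^\ell<8m/4^t$. The edit distance is $m$ minus twice the length of a longest common subsequence, so it exceeds $(1-4^{2-t})m$.
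\end{proof}

\end{document}
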